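\documentclass[12pt]{amsart}
\usepackage[left=2.9cm,right=2.9cm,top=3.3cm,bottom=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

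\title[The cone conjecture for pairs of large Kodaira dimension]
{A short proof of the cone conjecture for pairs of large Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using an elementary descent theorem for cones of polyhedral type, we give a short proof of Xu's theorem that the Morrison--Kawamata cone conjecture holds for $\Q$-factorial klt Calabi--Yau pairs $(X,\Delta)$ with $\kappa(X,-K_X)\geq \dim X-2$, over any field of characteristic $0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The contractions of a projective variety are recorded by its nef cone, and its small modifications by its movable cone. On a Fano variety both cones are spanned by finitely many classes. On a Calabi--Yau variety they may be round or have infinitely many faces, and the cone conjecture asserts that finiteness returns once symmetries are taken into account. The conjecture goes back to Morrison \cite{Mor96} and Kawamata \cite{Kaw97}. We use Totaro's version for pairs \cite{Tot10}, in the absolute case. The notation is recalled in Subsection \ref{sub:notation}.

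\begin{conjecture}\label{conj}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt Calabi--Yau pair, where $\Delta$ is an $\R$-divisor.

(a) The group $\Aut(X,\Delta)$ has a rational polyhedral fundamental domain in $\cA^e(X)$. It has finitely many orbits on the faces of $\cA^e(X)$ given by birational contractions and fibrations.

(b) The group $\PsAut(X,\Delta)$ has a rational polyhedral fundamental domain in $\cM^e(X)$. It has finitely many orbits on the chambers $\cA^e(X_0)$ given by marked small $\Q$-factorial modifications $X_0$ of $X$.
\end{conjecture}

We recall the results closest to this paper; see \cite{LOP18} for a survey.

Over $\mathbb{C}$, the conjecture was proved for K3 surfaces by Sterk \cite{Ste85}, for abelian surfaces by Kawamata \cite{Kaw97}, and for all pairs of dimension $2$ by Totaro \cite{Tot10}. Oguiso--Sakurai \cite{OS01} treated finite quotients of K3 surfaces, and Bright--Logan--van Luijk \cite{BLvL20} treated K3 surfaces over non-closed fields. Gachet \cite{Gac25} unified these two kinds of descent for the class of well-clipped cones, using reflection groups and Jordan algebras.

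The passage from a generic fiber to a fibration was studied by Kawamata \cite{Kaw97}, Li--Zhao \cite{LZ22}, Li \cite{Li23}, Moraga--Stark \cite{MS24} and Li--Zheng \cite{LZh26}. Implications between the parts of the conjecture appear in \cite{LZ22}, \cite{Xu24} and \cite{GLSW24}.

Xu \cite{Xu24} proved the conjecture when $\kappa(X,-K_X)\geq\dim X-2$. Our purpose is to give a simpler proof of this theorem. The first ingredient is a descent theorem which assumes nothing about the shape of the cone, see Section \ref{sec:descent}. Cones of polyhedral type are defined in Subsection \ref{sub:cones}.

\begin{theorem}\label{thm:descent}
Let $(C,\Gamma)$ be of polyhedral type in $V=V_\Z\otimes\R$, and suppose that $\Gamma\to\GL(V)$ has finite kernel. Let a group $G$ act by automorphisms on $V_\Z$ and on $\Gamma$, with finite orbits on both. Suppose that $G$ preserves $C$, and that $g(\gamma x)=g(\gamma)g(x)$ for $g\in G$, $\gamma\in\Gamma$ and $x\in V$.

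Then $(C^G,\Gamma^G)$ is of polyhedral type in $V^G$.
\end{theorem}

Applied to a single Galois group, this removes both the index one cover and the extension of the ground field. We obtain what is needed about the generic fiber, see Section \ref{sec:surface}:

\begin{theorem}\label{thm:fiber}
Let $F$ be a projective klt variety of dimension at most $2$ over a field $K$ of characteristic $0$, with $K_F\sim_\Q0$.

(1) There are effective $\Q$-divisors $L_1,\dots,L_r$ such that the $\Aut(F)$-translates of the cone $\sum\R_{\geq0}[L_i]$ cover the ample cone $\cA(F)$.

(2) There is a subgroup $M\subset\Aut(F)$ with the following properties. The operators $n_x=x_*-1$ on $\Pic(F)_\R$ satisfy $n_xn_y=0$ for $x,y\in M$. For every ample $L\in\Pic(F)_\R$, the classes $n_xL$, $x\in M$, span the kernel of $\Pic(F)_\R\to N^1(F)$.
\end{theorem}

Next, we show that a subgroup of finite index of the automorphism group of the generic fiber lifts to the total space, see Subsection \ref{sub:lift}:

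\begin{theorem}\label{thm:lift}
Let $(X,\Delta)$ be a projective klt pair over a field of characteristic $0$, with $K_X+\Delta\sim_\Q0$. Let $\phi:X\dashrightarrow X'$ be a birational contraction, and let $f:X'\to S$ be a contraction with generic fiber $F$. Suppose that no component of $\Delta'=\phi_*\Delta$ dominates $S$.

Then a subgroup of finite index in $\Aut(F)$ acts on $X$ by pseudo-automorphisms which preserve every component of $\Delta$.
\end{theorem}

From these we deduce Xu's theorem, see Subsection \ref{sub:main}:

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt Calabi--Yau pair over a field $k$ of characteristic $0$, and let $d=\dim X$. If $\kappa(X,-K_X)\geq d-2$, then all parts of Conjecture \ref{conj} hold for $(X,\Delta)$.
\end{theorem}

\begin{remark}
We keep the plan of \cite{Xu24}, which has its origin in \cite{Tot10}: pass to the anti-canonical fibration, move divisors by automorphisms of the generic fiber, and absorb the vertical divisors into the boundary. The use of translations comes from \cite{Kaw97}, \cite{Tot10}, \cite{Li23} and \cite{Xu24}. Combining Shokurov polytopes with Looijenga's theory is the method of \cite{LZ22}. We quote the same existence theorems for good minimal models as \cite{Xu24}. No result of \cite{Xu24} is used, and the only cases of Conjecture \ref{conj} that we quote are complex K3 and abelian surfaces. The simplifications are as follows.

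(1) Theorem \ref{thm:descent} replaces the equivariant Torelli theorem, the Coxeter groups, the classification of quotients of abelian surfaces, and the separate bielliptic case. Its proof is a count of cocycles, in the spirit of the finiteness theorems for Galois cohomology and real structures in \cite{BS64} and \cite{CF19}.

(2) In \cite{Xu24}, an automorphism of the generic fiber may multiply a pluricanonical form by a function on the base. This leads to a cyclic cover of the total space and to subgroups of essentially finite index. We observe that the klt condition forces the function to be constant.

(3) We let translations act on a quotient of $N^1(X)$, where they automatically form a lattice. Thus we need neither a reduction to finitely generated fields nor the Lang--N\'eron theorem. Exceptional divisors are treated as vertical divisors, so we also need no theorem on crepant invariance of the conjecture.

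(4) Only a weak form of the geography of log models is required. Appendix \ref{app} proves it directly, without generalised pairs or decompositions into flops.
\end{remark}

\section{Preliminaries}

\subsection{Notation and conventions}\label{sub:notation}

Fields have characteristic $0$. Varieties are normal, projective and geometrically integral. We follow \cite{KM98} for pairs and discrepancies. A pair $(X,\Delta)$ is \emph{Calabi--Yau} if $K_X+\Delta\equiv0$. If it is also klt and $\Delta$ is rational, then $K_X+\Delta\sim_\Q0$ by \cite[Chapter V, Corollary 4.9]{Nak04}.

In the real N\'eron--Severi space $N^1(X)$, we write $\cA(X)$ for the ample cone, $\bar\cA(X)$ for the nef cone, and $\cB^e(X)$ for the cone spanned by effective Cartier divisors. A Cartier divisor is \emph{movable} if its linear system is nonempty and has no fixed component. The closed cone spanned by movable divisors is $\bar\cM(X)$. We put
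\[
\cA^e(X)=\bar\cA(X)\cap\cB^e(X),\qquad \cM^e(X)=\bar\cM(X)\cap\cB^e(X).
\]
We write $\Pic(X)_\R=\Pic(X)\otimes\R$; this space may have infinite dimension. The relative interior of a convex set $\tau$ is $\tau^\circ$.

Let $X$ be $\Q$-factorial. An \emph{SQM} of $X$ is a $\Q$-factorial variety $X_0$ with a birational map $X\dashrightarrow X_0$ which is an isomorphism in codimension one. We identify divisors on $X$ and $X_0$, and hence $N^1(X)$ and $N^1(X_0)$. An SQM of a klt Calabi--Yau pair is again klt and Calabi--Yau. The group $\PsAut(X,\Delta)$ consists of the birational self-maps which are isomorphisms in codimension one and preserve $\Delta$. It preserves the classes of Weil divisors. These form a lattice in $N^1(X)$, being the image of the N\'eron--Severi group of a resolution.

Results quoted over $\mathbb{C}$ are used over any algebraically closed field of characteristic $0$, by the Lefschetz principle.

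\subsection{Some standard results in MMP}

Let $(Y,B)$ be a klt pair over an algebraically closed field. We use the cone and contraction theorems, and the following results.

\begin{itemize}
\item[(M1)] If $B$ is rational and $\kappa(Y,K_Y+B)\geq\max\{0,\dim Y-2\}$, then $(Y,B)$ has a good minimal model \cite[Proposition 3.2]{CHL25}.
\item[(M2)] Suppose that $(Y,B)$ has a good minimal model. If $0\leq B'\leq B$, $\Supp B'=\Supp B$, and $K_Y+B'$ is $\R$-Cartier and pseudo-effective, then $(Y,B')$ has a good minimal model \cite[Theorem 1.4]{MZ23}.
\item[(M3)] If $Y$ is $\Q$-factorial and $(Y,B)$ has a good minimal model, then some $(K_Y+B)$-MMP ends with a good minimal model \cite[Theorem 4.1]{Bir12}, \cite[Theorem 1.7]{HH20}.
\item[(M4)] If $Y$ is $\Q$-factorial and $P$ is a rational polytope of klt boundaries, then $\{B'\in P\mid K_Y+B'\text{ is nef}\}$ is a rational polytope \cite[Proposition 3.2]{Bir11}.
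\item[(M5)] A klt pair over a field $k$ has a good minimal model if its base change to $\bar k$ has one. This is \cite[Lemma 2.9.3]{HMX18}, applied on a log resolution by means of \cite[Lemma 2.10]{HX13}.
\end{itemize}

\subsection{The geography of log models}

Given a boundary $\Theta$, we call an $\R$-divisor $D$ \emph{$\Theta$-admissible} if $D+n\Theta\geq0$ for some $n>0$. These divisors form a convex cone which contains all effective divisors. The next statement is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:geo}
Let $(X,\Theta)$ be a $\Q$-factorial klt Calabi--Yau pair over $k$, with $\Theta$ rational and $\kappa(X,-K_X)\geq\dim X-2$. Let $Q\subset N^1(X)$ be a cone spanned by finitely many $\Theta$-admissible $\Q$-divisors. Then there are finitely many rational polyhedral cones $\tau_i\subset Q\cap\cM^e(X)$ such that:

(1) $Q\cap\bar\cM(X)=\bigcup_i\tau_i^\circ$;

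(2) if $X_0$ is an SQM of $X$ and $\tau_i^\circ$ meets $\bar\cA(X_0)$, then $\tau_i\subset\bar\cA(X_0)$.
\end{proposition}

\subsection{Polyhedral type cones}\label{sub:cones}

Let $V_\Z$ be a lattice, and let $C\subset V=V_\Z\otimes\R$ be a nonempty open convex cone whose closure contains no line. Let $C_+$ be the convex cone spanned by $\bar C\cap V_\Z$. Let a group $\Gamma$ act linearly on $V$, preserving $V_\Z$ and $C$, and let $\Gamma^*$ be its image in $\GL(V)$.

We say that $(C,\Gamma)$ is \emph{of polyhedral type} if $C\subset\Gamma\Pi$ for some rational polyhedral cone $\Pi\subset\bar C$. It is equivalent to allow finitely many such cones, since we can take their sum. A \emph{fundamental domain} in a cone is a subcone $\Pi$ whose translates cover it, such that $\gamma\Pi^\circ\cap\Pi^\circ=\emptyset$ for $1\neq\gamma\in\Gamma^*$.

\begin{theorem}[Looijenga]\label{thm:loo}
Let $(C,\Gamma)$ be of polyhedral type, and let $\Pi\subset\bar C$ be any rational polyhedral cone with $C\subset\Gamma\Pi$. Then:

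(1) $\Gamma\Pi=C_+$, and $\Gamma$ has a rational polyhedral fundamental domain in $C_+$;

(2) $\Gamma^*$ is finitely generated;

(3) only finitely many $\gamma\in\Gamma^*$ satisfy $\gamma\Pi\cap\Pi\cap C\neq\emptyset$.
\end{theorem}

Part (1) is \cite[Proposition-Definition 4.1, Application 4.14]{Loo14}; see also \cite[Lemma 3.5]{LZ22}. Part (2) is \cite[Corollary 4.15]{Loo14}. Part (3) is the Siegel property \cite[Theorem 3.8]{Loo14}, applied to the faces of $\Pi$ which meet $C$.

The next lemma isolates a counting argument used in \cite[Lemma 3.4]{Tot10}, \cite{Xu24} and \cite{GLSW24}.

\begin{lemma}\label{lem:count}
Suppose that $\Gamma$ permutes a family $\cU$ of pairwise disjoint, nonempty, relatively open convex cones in $\bar C$. Let $\tau_1,\dots,\tau_n$ be rational polyhedral cones such that each $U\in\cU$ is a union of translates $\gamma\tau_i^\circ$.

Then $\Gamma$ has finitely many orbits on $\cU$. For each $U\in\cU$ with stabiliser $\Gamma_U$, the pair $(U,\Gamma_U)$ is of polyhedral type in the span of $U$.
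\end{lemma}

\begin{proof}
If $\gamma\tau_i^\circ\subset U$ and $\gamma'\tau_i^\circ\subset U'$, then $\gamma'\gamma^{-1}U$ meets $U'$, and so equals $U'$. Hence there are at most $n$ orbits. Taking $U'=U$, we see that the translates contained in $U$ form at most $n$ orbits under $\Gamma_U$.
\end{proof}

\begin{corollary}\label{cor:face}
If $(C,\Gamma)$ is of polyhedral type, then $C_+$ has finitely many faces modulo $\Gamma$, and $(\Phi^\circ,\Gamma_\Phi)$ is of polyhedral type for every face $\Phi$.
\end{corollary}

\begin{proof}
Write $C_+=\Gamma\Pi$. The relative interiors of the faces of $C_+$ partition $C_+$, and every relatively open convex subset of $C_+$ lies in one of them \cite[Theorem 18.2]{Roc70}. Apply Lemma \ref{lem:count} to this partition and the faces $\tau_i$ of $\Pi$.
\end{proof}

\section{A criterion for the nef and movable cone conjectures}

All parts of Conjecture \ref{conj} follow from one covering statement. For criteria of this kind, compare \cite[Theorem 1.3]{LZ22}, \cite[Section 3]{Xu24} and \cite{GLSW24}.

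\begin{proposition}\label{prop:crit}
Let $X$, $\Theta$ and $Q$ be as in Proposition \ref{prop:geo}, and let $(X,\Delta)$ be a klt Calabi--Yau pair. If the translates of $Q$ under $\Gamma=\PsAut(X,\Delta)$ cover $C=\bar\cM(X)^\circ$, then Conjecture \ref{conj} holds for $(X,\Delta)$.
\end{proposition}

\begin{proof}
Let $\tau_i$ be the cones given by Proposition \ref{prop:geo}. Their union $\Pi=Q\cap\bar\cM(X)$ is convex, so it is a rational polyhedral cone in $\cM^e(X)$. By Theorem \ref{thm:loo}, we have $C_+=\Gamma\Pi\subset\cM^e(X)$, and $\Gamma$ has a rational polyhedral fundamental domain in $C_+$. In particular $\cA(X)_+\subset\cA^e(X)$.

Conversely, let $D$ be an effective $\R$-divisor, and apply Proposition \ref{prop:geo} to the cone spanned by its components. If $[D]\in\bar\cM(X)$, then $[D]\in C_+$ by (1). If $D$ is nef, then $[D]\in\cA(X)_+$ by (1) and (2). Therefore
\[
\cM^e(X)=C_+,\qquad \cA^e(X)=\cA(X)_+.
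\]

Let $\cU$ be the family of ample cones of SQMs of $X$. These lie in $C$ and are permuted by $\Gamma$. An isomorphism in codimension one which takes an ample class to an ample class is an isomorphism. So distinct members of $\cU$ are disjoint, and the stabiliser of $\cA(X)$ is $\Aut(X,\Delta)$. If $\gamma\tau_i^\circ$ meets $U\in\cU$, then $\gamma\tau_i\subset\bar U$ by (2), and hence $\gamma\tau_i^\circ\subset U$.

Lemma \ref{lem:count} now shows that there are finitely many chambers modulo $\Gamma$, which completes (b). It also shows that $(\cA(X),\Aut(X,\Delta))$ is of polyhedral type. Part (a) follows from Theorem \ref{thm:loo}(1) and Corollary \ref{cor:face}.
\end{proof}

\section{Proof of Theorem \ref{thm:descent}}\label{sec:descent}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
By Theorem \ref{thm:loo}(2), the group $\Gamma$ is finitely generated. A subgroup of finite index in $G$ fixes a finite set of generators of $\Gamma$ and a basis of $V_\Z$. So we may assume that $G$ is finite. Averaging shows that $C^G\neq\emptyset$, so the closure of $C^G$ is $\bar C\cap V^G$.

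Choose a rational polyhedral cone $\Pi\subset\bar C$ with $C\subset\Gamma\Pi$. Replacing it by $\sum_{g\in G}g\Pi$, we may assume that it is $G$-stable. By Theorem \ref{thm:loo}(3), the set
\[
\Sigma=\{\gamma\in\Gamma\mid\gamma\Pi\cap\Pi\cap C\neq\emptyset\}
\]
is finite.

Suppose that $\gamma\Pi$ contains a point $x\in C^G$. For every $g\in G$ we have $x=g(x)\in g(\gamma)\Pi$. Hence
\[
c_\gamma(g):=\gamma^{-1}g(\gamma)\in\Sigma .
\]
There are only finitely many maps $G\to\Sigma$, and $c_\gamma=c_\delta$ means exactly that $\gamma\delta^{-1}\in\Gamma^G$. So the elements $\gamma$ with $\gamma\Pi\cap C^G\neq\emptyset$ lie in finitely many cosets $\Gamma^G\gamma_1,\dots,\Gamma^G\gamma_n$. The $\Gamma^G$-translates of the rational polyhedral cones $\gamma_i\Pi\cap V^G$ therefore cover $C^G$.
\end{proof}

\section{The cone conjecture for surfaces and translations}\label{sec:surface}

In this section we prove Theorem \ref{thm:fiber}. We start from the following classical result, which is trivial for elliptic curves.

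\begin{theorem}[{\cite{Ste85}, \cite[Theorem 2.1]{Kaw97}}]\label{thm:classical}
Let $Z$ be a K3 surface, an abelian surface or an elliptic curve over an algebraically closed field. Then $\Aut(Z)$ has a rational polyhedral fundamental domain in $\cA^e(Z)$.
\end{theorem}

In particular, every rational nef class on $Z$ is effective, by Theorem \ref{thm:loo}(1).

\subsection{A Galois cover}

We may assume that $\dim F>0$. Write $mK_F=\divi(h)$ with $m>0$. The field $\bar K(F)(h^{1/m})$ is a Galois extension of $K(F)$, usually infinite. Let $G$ be its Galois group, and let $T$ be the normalisation of $F$ in it.

Then $T$ is a variety over $\bar K$, and $T\to F_{\bar K}$ is finite and \'etale in codimension one. So $K_T=\divi(h^{1/m})$, and $T$ is canonical by \cite[Proposition 5.20]{KM98}. Its minimal resolution $\mu:Z\to T$ has $K_Z\sim0$. Thus either $Z$ is a K3 surface, or $Z$ is an abelian variety. In the second case $Z=T$, because $Z$ contains no rational curve.

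The group $G$ acts on the scheme $T$, semilinearly over $\bar K$, with quotient $F$. Hence it acts on closed points and divisors, and by conjugation on the group $\Aut(T)$ of $\bar K$-automorphisms. All orbits are finite, since each of these objects is defined over a finite extension of $K$. Elements of $\Aut(T)^G$ commute with $G$, so they descend to automorphisms of $F$.

Both $T$ and $F$ are $\Q$-factorial, being klt of dimension at most $2$. The $G$-invariant divisors on $T$ are the pullbacks of divisors on $F$. By averaging divisors and taking norms of functions, we obtain identifications
\begin{equation}\label{eq:inv}
\begin{aligned}
\Pic(F)_\R&=\Pic(T)_\R^G, &\qquad N^1(F)&=N^1(T)^G,\\
\cA(F)&=\cA(T)^G, & \cB^e(F)&=\cB^e(T)^G.
\end{aligned}
\end{equation}

\subsection{The ample cone}

\begin{lemma}\label{lem:group}
There is a $G$-stable subgroup $\Gamma\subset\Aut(T)$ which acts on $N^1(T)$ with finite kernel, such that $(\cA(T),\Gamma)$ is of polyhedral type.
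\end{lemma}

\begin{proof}
Suppose that $Z$ is a K3 surface, and take $\Gamma=\Aut(T)$. The classes in $\cA(Z)_+$ orthogonal to the $\mu$-exceptional curves form a face with relative interior $\mu^*\cA(T)$. Its stabiliser in $\Aut(Z)$ consists of the automorphisms which permute these curves, and so equals $\Aut(T)$. Thus $(\cA(T),\Gamma)$ is of polyhedral type by Theorem \ref{thm:classical} and Corollary \ref{cor:face}. In the kernel of the action on $N^1(T)$, a subgroup of finite index preserves each exceptional curve. This subgroup acts trivially on $N^1(Z)$, so it is finite.

Suppose that $T$ is an abelian variety. A semilinear automorphism which fixes the origin respects the group law. So $G$ acts on $T(\bar K)$ by affine maps. Take a $G$-orbit $\{p_1,\dots,p_n\}$ of closed points. Then
\[
\{p\in T(\bar K)\mid np=p_1+\dots+p_n\}
\]
is a $G$-stable coset of $T[n]$. After moving the origin into this coset, we may assume that $T[n]$ is $G$-stable. Let $\Gamma=T[n]\rtimes\Aut(T,0)$ be the group of automorphisms which preserve the set $T[n]$. It is $G$-stable. It has the same image in $\GL(N^1(T))$ as $\Aut(T)$, so Theorem \ref{thm:classical} applies. The kernel is finite, because a polarised abelian variety has finitely many automorphisms.
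\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}(1)]
By Lemma \ref{lem:group}, Theorem \ref{thm:descent} and \eqref{eq:inv}, the pair $(\cA(F),\Aut(F))$ is of polyhedral type. A rational nef class on $F$ becomes effective on $Z$, hence on $T$, and is therefore effective by \eqref{eq:inv}. So every rational polyhedral cone in $\bar\cA(F)$ is spanned by effective $\Q$-divisors.
\end{proof}

\subsection{Translations}

\begin{proof}[Proof of Theorem \ref{thm:fiber}(2)]
If $Z$ is a K3 surface, then $\Pic(F)_\R=N^1(F)$, and we take $M$ trivial.

Otherwise, let $A\subset\Aut(T)$ be the group of translations, which is $G$-stable. Let $M$ be the image of $A^G$ in $\Aut(F)$. For $x\in A$, the operator $n_x=x_*-1$ maps $\Pic(T)$ into $\Pic^0(T)$ and vanishes on $\Pic^0(T)$. Hence $n_xn_y=0$.

Let $L\in\Pic(T)_\R$ be ample. The map
\begin{equation}\label{eq:phi}
A\otimes\R\longrightarrow\Pic^0(T)\otimes\R,\qquad x\longmapsto n_xL,
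\end{equation}
is induced, up to sign, by the usual element $\varphi_L\in\operatorname{Hom}(T,\hat T)\otimes\R$. We claim that it is bijective. Fix an ample line bundle $L_0$, and put $e=\dim T$. The element $\varphi_{L_0}^{-1}\varphi_L$ of $\operatorname{End}(T)\otimes\R$ is annihilated by its characteristic polynomial, whose constant term is $(L^e)^2/(L_0^e)^2$. For rational $L$ this is \cite[\S16, \S19]{Mum70}, and it extends to real $L$ by continuity. The constant term is nonzero, so $\varphi_{L_0}^{-1}\varphi_L$ is invertible. This proves the claim.

If $L$ comes from $F$, then \eqref{eq:phi} is $G$-equivariant, so it is bijective on $G$-invariants. By averaging, the invariants on the left are spanned by $A^G$. By \eqref{eq:inv}, the invariants on the right form the kernel of $\Pic(F)_\R\to N^1(F)$.
\end{proof}

\section{Proof of Theorem \ref{thm:lift} and Theorem \ref{thm:main}}

\subsection{Lifting automorphisms}\label{sub:lift}

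We regard prime divisors over $X$ as valuations of the function field, so that birational self-maps permute them. A klt pair has only finitely many exceptional divisors of discrepancy at most $0$, by \cite[Proposition 2.36]{KM98}.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $K$ be the function field of $S$. Choose a rational $m$-canonical form $\omega$ whose divisor on $X$ is $-m\Delta$. Its divisor on $X'$ is $-m\Delta'$. For every prime divisor $E$ over $X$, the number
\[
a(E)=\ord_E(\omega)/m
\]
is the discrepancy of $E$ for both $(X,\Delta)$ and $(X',\Delta')$. In particular, $(X',\Delta')$ is klt.

Let $g\in\Aut(F)$, viewed as a birational self-map of $X'$ over $S$, and write $g^*\omega=u\omega$. The form $\omega$ has order $0$ along every prime divisor of $F$, and $g$ permutes these divisors. So $u$ has no zeros or poles on $F$, that is, $u\in K^*$. Thus $g^*u=u$, and
\[
a(g^nE)=a(E)+n\ord_E(u)/m\qquad\text{for all }n\in\Z .
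\]
The left side is always greater than $-1$. Hence $\ord_E(u)=0$, and $\Aut(F)$ preserves the function $a$.

Let $\cE$ be the finite set consisting of the components of $\Delta'$ and the exceptional divisors $E$ over $X'$ with $a(E)\leq0$. We claim that each $E\in\cE$ has a finite orbit under $\Aut(F)$.

If $E$ dominates $S$, then it is exceptional over $F$. The same holds for $gE$, so $gE\in\cE$. Otherwise, choose an effective Cartier divisor $B$ on $S$ containing the image of $E$. The valuations $E$ and $gE$ agree on $K$, so $\ord_{gE}f^*B=\ord_Ef^*B>0$. Fix $\eps>0$ such that $(X',\Delta'+\eps f^*B)$ is klt. Every $gE$ has negative discrepancy for this pair, and there are only finitely many such divisors. This proves the claim.

So the subgroup $H\subset\Aut(F)$ fixing every member of $\cE$ has finite index. It permutes the remaining divisors with $a\leq0$, which are the prime divisors of $X'$ outside $\Delta'$. All other prime divisors of $X$ belong to $\cE$, and they include the components of $\Delta$. Thus $H$ permutes the prime divisors of $X$ and preserves each component of $\Delta$.
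\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify the hypothesis of Proposition \ref{prop:crit} in four steps, using only pseudo-automorphisms which preserve every component of $\Delta$. For this purpose we may change the coefficients of $\Delta$ without changing its support. The condition $K_X+\Delta\equiv0$ is given by rational linear equations in these coefficients. So we may assume that $\Delta$ is rational, and then $K_X+\Delta\sim_\Q0$.

\medskip
\noindent\textbf{Step 1.} We construct the anti-canonical fibration.

For small rational $\eps>0$, the pair $(X,(1+\eps)\Delta)$ is klt, and $K_X+(1+\eps)\Delta\sim_\Q\eps\Delta\sim_\Q-\eps K_X$. By (M1) and (M5), it has a good minimal model $\phi:X\dashrightarrow X'$. The divisors contracted by $\phi$ lie in the stable base locus of $\Delta$, so they are components of $\Delta$.

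The semiample divisor $\Delta'=\phi_*\Delta$ defines a contraction $f:X'\to S$ with $\dim S\geq d-2$. We have $\Delta'=f^*A$ for an effective ample $\Q$-divisor $A$, where $A=0$ if $S$ is a point. The generic fiber $F$ is a klt variety over $K=k(S)$, with $K_F\sim_\Q0$ and $\dim F\leq2$.

Let $H\subset\Aut(F)$ be given by Theorem \ref{thm:lift}, and let $L_i$ and $M$ be given by Theorem \ref{thm:fiber}. After adding finitely many translates of the $L_i$, part (1) of that theorem holds with $H$ in place of $\Aut(F)$. The relation $n_xn_y=0$ gives $n_{xy}=n_x+n_y$, so part (2) remains true for subgroups of finite index in $M$. We may therefore assume that $M\subset H$.

\medskip
\noindent\textbf{Step 2.} We construct the boundary $\Theta$.

The prime divisors of $F$ form a subset of the prime divisors of $X$. Call the other prime divisors of $X$ \emph{vertical}. They include all components of $\Delta$. Let $W\subset N^1(X)$ be their span, and choose vertical prime divisors $E_1,\dots,E_s$ which span $W$.

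Those $E_j$ which are not components of $\Delta$ are divisors on $X'$ which do not dominate $S$. Choose a large divisible $n$ and $u\in K^*$ such that $\divi_S(u)+nA$ is effective and contains their images. On $X$, the function $u$ vanishes along these $E_j$, and all its poles are components of $\Delta$. So for small rational $\delta>0$,
\[
\Theta=\Delta+\delta\divi_X(u)
\]
is a klt Calabi--Yau boundary whose support contains every $E_j$. In particular, the divisors $\pm E_j$ are $\Theta$-admissible.

\medskip
\noindent\textbf{Step 3.} We construct the cone $Q$.

The group $H$ acts on $V=N^1(X)/W$ and preserves a lattice in it. Regarding a divisor on $F$ as a divisor on $X$ gives an $H$-equivariant surjection
\[
q:\Pic(F)_\R\longrightarrow V .
\]
It is well defined because the divisors of a rational function on $F$ and on $X$ differ by vertical divisors.

For $x\in M$, let $\nu_x$ be the operator $x_*-1$ on $V$. Then $\nu_x\nu_y=0$ and $\nu_{xy}=\nu_x+\nu_y$. So the $\nu_x$ form an additive group of integral matrices. Choose $x_1,\dots,x_t\in M$ such that the $\nu_j=\nu_{x_j}$ generate this group. For $J\subset\{1,\dots,t\}$, put $x_J=\prod_{j\in J}x_j$. Let $Q_0\subset V$ be the cone spanned by all $q(x_{J*}L_i)$, and let $Q\subset N^1(X)$ be its preimage. Then $Q$ is spanned by the $\pm E_j$ and finitely many effective $\Q$-divisors. All of these are $\Theta$-admissible.

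We claim that $q(L)\in HQ_0$ for every ample $L\in\Pic(F)_\R$. After moving $L$ by $H$, we have $L\equiv L'=\sum a_iL_i$ with $a_i\geq0$. Theorem \ref{thm:fiber}(2), applied to $L'$, gives
\[
q(L)=\Big(1+\sum_j c_j\nu_j\Big)q(L')\qquad\text{for some }c_j\in\R .
\]
Moving $L$ by $x_j^{\pm1}$ changes $c_j$ by $\pm1$, so we may assume that $0\leq c_j\leq1$ for all $j$. Then $1+\sum c_j\nu_j$ is a convex combination of the operators $1+\sum_{j\in J}\nu_j=x_{J*}$. Hence $q(L)\in Q_0$.

\medskip
\noindent\textbf{Step 4.} We show that $\bar\cM(X)^\circ\subset HQ$.

For an $\R$-divisor $D$ on $X$, let $D_F$ be the divisor on $F$ obtained by dropping the vertical components. Then $q(D_F)$ is the image of $[D]$ in $V$. If $D$ is a movable Cartier divisor, then $|D_F|$ has no fixed component, so $D_F$ is nef because $\dim F\leq2$.

Suppose that $[D]\in\bar\cM(X)^\circ$. Then $D$ is the sum of an ample $\R$-divisor and a nonnegative combination of movable Cartier divisors. So $D$ is itself such a combination, and $D_F$ is nef. The same applies to $D-\eps D'$, where $D'_F$ is ample and $\eps>0$ is small. Hence $D_F$ is ample, and $[D]\in HQ$ by Step 3.

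Proposition \ref{prop:crit}, applied to the original boundary $\Delta$, completes the proof.
\end{proof}

\appendix

\section{Geography of log models}\label{app}

Here we prove Proposition \ref{prop:geo}. The induction on the dimension of a polytope is Shokurov's method; compare \cite[Lemma 7.1]{BCHM10} and \cite{SC11}. Lengths of extremal rays are used as in \cite[Proposition 3.2]{Bir11}.

\subsection{Over an algebraically closed field}

Let $(Y,\Theta)$ be a $\Q$-factorial klt Calabi--Yau pair of dimension $d$ over an algebraically closed field, with $\Theta$ rational and $\kappa(Y,-K_Y)\geq d-2$. These assumptions pass to every SQM. If $D$ is $\Theta$-admissible and $\eps>0$ is small, then $(Y,\Theta+\eps D)$ is a klt pair, and $K_Y+\Theta+\eps D\sim_\R\eps D$. By a \emph{$D$-MMP} we mean an MMP for this pair.

\begin{lemma}\label{lem:mmp}
If $D$ is $\Theta$-admissible and $[D]\in\bar\cM(Y)$, then some $D$-MMP consists of flips and ends with an SQM on which $D$ is semiample. In particular, nef $\Theta$-admissible divisors are semiample.
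\end{lemma}

\begin{proof}
Let $R$ be the reduced divisor on $\Supp\Theta\cup\Supp D$. For small rational $\delta>0$, the pair $(Y,\Theta+\delta R)$ is klt. It has a good minimal model by (M1), since $\kappa(Y,R)\geq\kappa(Y,\Theta)\geq d-2$. For $0<\eps\ll\delta$, the pair $(Y,\Theta+\eps D)$ has one by (M2), so (M3) applies. No step contracts a divisor, because a class in $\bar\cM$ is nonnegative on a family of curves covering a divisor.
\end{proof}

\begin{lemma}\label{lem:neg}
Let $Y'\dashrightarrow Y''$ be an isomorphism in codimension one between varieties, and let $D_1,D_2$ be $\R$-Cartier on both. If $D_1$ and $D_2$ are nef on $Y'$, and $D_1+D_2$ is nef on $Y''$, then $D_1$ and $D_2$ are nef on $Y''$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the maps from a common resolution to $Y'$ and $Y''$. The divisors $G_i=q^*D_i-p^*D_i$ are exceptional for both maps. The negativity lemma gives $G_i\geq0$ when applied to $q$, and $G_1+G_2\leq0$ when applied to $p$. So $G_1=G_2=0$.
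\end{proof}

\begin{lemma}\label{lem:finite}
Let $P$ be a polytope of $\Theta$-admissible divisors, not necessarily rational. There are finitely many SQMs $Y_i$ of $Y$ such that every $D\in P$ with $[D]\in\bar\cM(Y)$ is nef on some $Y_i$.
\end{lemma}

\begin{proof}
We use induction on $\dim P$. By compactness, it suffices to treat a neighbourhood in $P$ of a divisor $D_0$ with $[D_0]\in\bar\cM(Y)$. By Lemma \ref{lem:mmp}, we may replace $Y$ by an SQM on which $D_0$ is semiample. This settles the case $\dim P=0$.

After rescaling $P$ and $D_0$, we may assume that $(Y,\Theta+E)$ is a klt pair for all $E\in P$. Write $D_0\sim_\R\sum a_jH_j$, where $a_j>0$ and the $H_j$ are nef Cartier divisors. Choose $N>0$ with $Na_j>2d$ for all $j$. Every point of $P\setminus\{D_0\}$ close to $D_0$ is a positive multiple of a divisor
\[
D=E+sD_0,\qquad E\in\partial P,\quad s\geq N,
\]
where $\partial P$ is the union of the proper faces. Suppose that $[D]\in\bar\cM(Y)$, and let $Y\dashrightarrow Y'$ be a $D$-MMP as in Lemma \ref{lem:mmp}.

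We claim that on every model in this MMP, the boundary $\Theta+E$ is klt and the $H_j$ are nef and Cartier. Suppose that this holds on one model, and consider an extremal ray which is negative on $E+tD_0$ for some $t\geq N$. It is $E$-negative, so by the cone theorem it is spanned by a curve $\ell$ with $E\cdot\ell\geq-2d$. Then $ND_0\cdot\ell<2d$, which forces
\begin{equation}\label{eq:trivial}
H_j\cdot\ell=0\quad\text{for all }j .
\end{equation}
Taking $t=s$, we see that the next flip is a $(K+\Theta+E)$-flip, and that the $H_j$ descend to nef Cartier divisors on its base. The claim follows by induction.

On $Y'$, an extremal ray negative on $E+ND_0$ would be $D_0$-trivial by \eqref{eq:trivial}, and hence negative on $D$. This is impossible. So $E+ND_0$ and $D_0$ are both nef on $Y'$. In particular, their sum has class in $\bar\cM(Y)$.

This sum lies in $\partial P+(N+1)D_0$, a finite union of polytopes of smaller dimension. By induction it is nef on one of finitely many SQMs $Y_i$, and this finite list does not depend on $D$. By Lemma \ref{lem:neg}, both $E+ND_0$ and $D_0$ are nef on that $Y_i$. Hence so is $D=(E+ND_0)+(s-N)D_0$.
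\end{proof}

\subsection{Over an arbitrary field}

\begin{proof}[Proof of Proposition \ref{prop:geo}]
Let $Y\to X_{\bar k}$ be a small $\Q$-factorialisation \cite[Corollary 1.4.3]{BCHM10}. We regard divisors on $X$ as divisors on $Y$. Let $P$ be the convex hull of $0$ and the given divisors spanning $Q$, and let $Y_i$ be the SQMs given by Lemma \ref{lem:finite}. By (M4), applied to $\Theta+\eps P$ for small rational $\eps>0$, each
\[
P_i=\{D\in P\mid D\text{ is nef on }Y_i\}
\]
is a rational polytope. Let $\sigma_i\subset N^1(X)$ be the cone which it spans.

A vertex of $P_i$ is semiample on $Y_i$ by Lemma \ref{lem:mmp}. So a multiple of it is movable on $Y$, and hence on $X$ by flat base change. Thus $\sigma_i\subset\cM^e(X)$. Conversely, a divisor in $P$ with class in $\bar\cM(X)$ has class in $\bar\cM(Y)$, so it lies in some $P_i$. Therefore $Q\cap\bar\cM(X)=\bigcup\sigma_i$, and the faces of the cones $\sigma_i$ satisfy (1).

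For (2), let $\tau$ be a face of $\sigma_i$, and suppose that $x\in\tau^\circ$ is nef on an SQM $X_0$. Given $y\in\tau$, we have $x-\eps y\in\tau$ for small $\eps>0$. The classes $x-\eps y$ and $\eps y$ are nef on $Y_i$, and their sum is nef on $(X_0)_{\bar k}$. By Lemma \ref{lem:neg}, the class $y$ is nef on $X_0$.
\end{proof}

\end{document}
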